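\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\genus}{p_{\mathrm{a}}}
\DeclareMathOperator{\HF}{h}
\DeclareMathOperator{\Pos}{P}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Two-Square Certificates on Curves]{Optimal Degree Bounds for Two-Square
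  Certificates\\ on Projective Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  On a nondegenerate totally-real curve of degree $d$ in $\PP^n$, every
  nonnegative form becomes a sum of two squares after multiplication by a
  nonzero sum of two squares of forms of degree
  $\lfloor (d-2)/(n-1) \rfloor$.  This degree is the best possible for all $d$
  and $n$, even when any number of squares is allowed.  It comes from a
  criterion on the Hilbert function that contains the bound of Blekherman,
  Smith, and Velasco and needs no regularity hypothesis.  For smooth curves,
  we give a second criterion that depends on the real topology and is sharp
  for every topological type.  We also prove a lower bound valid on every
  smooth curve.  The upper bounds rest on an effective form of Witt's theorem,
  and the lower bounds on degenerations and two-torsion line bundles.
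\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of Results}

\noindent
A nonnegative form on a real variety need not be a sum of squares, but its
product with a suitable sum of squares is one.  The degree of this multiplier
governs the size of the semidefinite program that finds the certificate.  For
projective curves, Blekherman, Smith, and Velasco~\cite{BSV} bound it
independently of the form, and they exhibit curves attaining their bound.  We
strengthen their theorem, find the optimal bound for each degree and embedding
dimension, and find the optimal criterion for each topological type.

Throughout, a curve $X \subset \PP^n$, with $n \geq 2$, is defined over $\RR$
and geometrically integral.  It may be singular, and it is totally real if
$X(\RR)$ is Zariski dense.  Let $R$ be its homogeneous coordinate ring, let
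$\HF_X(i) = \dim R_i$, and let $\rr(X)$ be the least integer from which
$\HF_X$ agrees with the Hilbert polynomial.  The letters $j$ and $k$ denote
integers with $j \geq 1$ and $k \geq 0$.  The cones of nonnegative elements
and of sums of squares in $R_{2j}$ are $\Pos_{X,2j}$ and $\Sigma_{X,2j}$.  A
\define{multiplier} of degree $2k$ for $f \in R_{2j}$ is a nonzero
$w \in R_{2k}$ with $fw \in \Sigma_{X,2j+2k}$.  It is a \define{sum-of-squares
  multiplier} if $w \in \Sigma_{X,2k}$, and a \define{two-square multiplier}
if
\[
  w = u_1^2 + u_2^2 \quad \text{and} \quad fw = v_1^2 + v_2^2
  \qquad \text{for some $u_1, u_2 \in R_k$ and $v_1, v_2 \in R_{j+k}$.}
\]
Multiplying by the square of a linear form shows that, when one of these
exists in degree $2k$, it exists in every larger even degree.

Theorem~1.1 in \cite{BSV} provides sum-of-squares multipliers on a
nondegenerate totally-real curve of degree $d$ and arithmetic genus $\genus$
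whenever
\begin{equation}
  \label{eq:old}
  k \geq \max\{ \rr(X),\, 2\genus/d \} \, .
\end{equation}
Our first result weakens this hypothesis and strengthens the conclusion.

\begin{theorem}
  \label{thm:main}
  Let $X \subset \PP^n$ be a nondegenerate totally-real curve of degree $d$.
  If
  \begin{equation}
    \label{eq:new}
    \HF_X(k) + \HF_X(j+k) \geq d(j+k) + 2 \, ,
  \end{equation}
  then every $f \in \Pos_{X,2j}$ has a two-square multiplier of degree $2k$.
  Inequality~\eqref{eq:new} holds for all $j$ when $k$ satisfies
  \eqref{eq:old}, and also when
  \[
    k \geq k_0 := \left\lfloor \frac{d-2}{n-1} \right\rfloor .
  \]
  Conversely, let $d > n \geq 2$, and assume either that $2j \geq k_0$ or that
  $j = 1$ and $n$ is odd.  Then there are a smooth nondegenerate totally-real
  curve $X \subset \PP^n$ of degree $d$ and an element $f \in \Pos_{X,2j}$
  with no sum-of-squares multiplier of degree less than $2k_0$.
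\end{theorem}

\noindent
Thus $k_0$ is exactly the least integer that works for all nonnegative forms
on all nondegenerate totally-real curves of degree $d$ in $\PP^n$.  The
previous bound in these terms, Corollary~4.9 in \cite{BSV}, is $d-n+1$.

The conditions above involve only complex geometry, but the real topology also
matters.  Let $C$ be a smooth totally-real curve of genus $g$ whose real locus
has $s$ connected components.  It is \define{dividing} if
$C(\CC) \setminus C(\RR)$ is disconnected.  Its \define{topological type}
consists of $g$, $s$, and whether it is dividing.  Set
\[
  \rho(C) :=
  \begin{cases}
    \tfrac{1}{2}(g+s-1) & \text{if $C$ is dividing,} \\
    g & \text{otherwise.}
  \end{cases}
\]
Harnack's inequality $s \leq g+1$ gives $g/2 \leq \rho(C) \leq g$.

\begin{theorem}
  \label{thm:topology}
  Let $X \subset \PP^n$ be a smooth totally-real curve with
  $H^1\bigl(\PP^n, \cI_X(j+k)\bigr) = 0$.  If $\HF_X(k) > \rho(X)$, then every
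  $f \in \Pos_{X,2j}$ has a two-square multiplier of degree $2k$.  Conversely,
  for every topological type and every $n \geq 3$, there is a smooth
  nondegenerate curve $X \subset \PP^n$ of that type with the following
  property.  For all sufficiently large $j$, some $f \in \Pos_{X,2j}$ has no
  sum-of-squares multiplier of degree $2k$ for any $k$ with
  $\HF_X(k) \leq \rho(X)$.
\end{theorem}

\noindent
The vanishing hypothesis holds for all $j$ on a projectively normal curve, and
for all large $j$ on any curve.  The converse statements in these two theorems
concern specially constructed curves.  The third result applies to every
smooth curve.

\begin{theorem}
  \label{thm:every}
  Let $X \subset \PP^n$ be a smooth totally-real curve of degree $d$ and genus
  $g$.  If $dk < g$, then, for all sufficiently large $j$, some
  $f \in \Pos_{X,2j}$ has no multiplier of degree $2k$ at all.  Conversely, if
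  $dk \geq g$ and $X$ is projectively normal, then every $f \in \Pos_{X,2j}$
  has a nonnegative multiplier of degree $2k$.
\end{theorem}

\noindent
On a projectively normal curve, this determines the least degree for
nonnegative multipliers.  Moreover, the least integer $\kappa(X)$ such that
all nonnegative forms have sum-of-squares multipliers of degree $2\kappa(X)$
satisfies
\begin{equation}
  \label{eq:sandwich}
  \left\lceil \frac{g}{d} \right\rceil \leq \kappa(X) \leq
  \left\lceil \frac{g + \rho(X)}{d} \right\rceil .
\end{equation}
Two questions are left open.  We do not locate $\kappa(X)$ within this
interval for each individual curve.  For a fixed $j$ outside the range in
Theorem~\ref{thm:main}, we do not know whether $k_0$ can be lowered.

\subsection*{Relationship with prior results}

The closest work is \cite{BSV}, whose bounds are, to our knowledge, the best
previously available for curves.  The later paper \cite{BSSV} treats surfaces.
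The proof in \cite{BSV} separates convex cones and gives no control on the
number of squares.  Its general form, Theorem~4.3 in \cite{BSV}, is also an
inequality on the Hilbert function, but it assumes that
$H^1\bigl(\PP^n, \cI_X(j+k)\bigr) = 0$.  Theorem~\ref{thm:main} has no such
hypothesis, which is what allows Castelnuovo's inequalities to replace bounds
on regularity.

Witt~\cite{Witt} proved, without degree bounds, that a nonnegative rational
function on a real curve is a sum of two squares.  The number $\rho(C)$ has an
antecedent in conformal mapping.  Ahlfors~\cite{Ahlfors} showed that a
dividing curve has a separating morphism to $\PP^1$ of degree at most $g+1$,
and Gabard~\cite{Gabard} lowered this to $\frac12(g+s+1)$.  The degree
argument in Proposition~\ref{pro:torus} adapts Gabard's idea.

For the lower bounds, the use of solitary points on rational Harnack curves,
followed by a perturbation, comes from Section~5 of \cite{BSV}; see also
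\cite{KO}.  Proposition~\ref{pro:scroll} carries this out in every degree $d$
and with forms of smaller degree.  Two-torsion line bundles and forms having
only real zeros are known obstructions to being a sum of squares; see
\cite{Scheiderer}, \cite{BBS}, and \cite{Stubborn}.  We use them to obstruct
multipliers.

\subsection*{Main ideas}

By Witt's theorem, $f = \phi \overline{\phi}$ for a complex meromorphic section
$\phi$ on the normalization $C$.  We show that $\phi$ can be chosen with at
most $\rho(C)$ poles.  A dimension count then yields a nonzero complex form
$u$ for which $\phi u$ is again a form, and $u \overline{u}$ is the
multiplier.

In the other direction, a double cover of the surface $C(\CC)/\sigma$, where
$\sigma$ is complex conjugation, determines a two-torsion line bundle.  An
identity for theta functions shows that one of these bundles obstructs all
multipliers with $dk < g$.  The number $\rho(C)$ reappears because
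$C(\CC)/\sigma$ is a boundary connected sum of $\rho(C)$ annuli, M\"obius
bands, and one-holed tori.  When these pieces are pinched off, the multiplier
is forced to vanish at one real point for each piece.

\subsection*{Explicit examples}

Example~\ref{exa:hyperbolic} lowers the bound on hyperbolic plane curves from
$d-2$ to about $d/\sqrt{2}$.  The authors of \cite{BSV} ask which curves attain
\eqref{eq:old}.  Example~\ref{exa:ci} shows that a smooth dividing complete
intersection can do so only if $s = g+1$.  Example~\ref{exa:rational} gives
smooth rational curves that attain $k_0$, so the term $\rr(X)$ cannot simply be
deleted from \eqref{eq:old}.  Example~\ref{exa:normal} shows that the strict
inequality in Theorem~\ref{thm:topology} cannot be relaxed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Norms with Few Poles}
\label{sec:norms}

\noindent
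The goal of this section is an effective version of Witt's theorem.  Let $C$
be a smooth totally-real projective curve of genus $g$ with $s$ real
components.  A bar denotes the action of $\sigma$ on points, on divisors, and
on meromorphic sections of real line bundles.  The quotient
$Q := C(\CC)/\sigma$ is a compact connected surface with $s$ boundary circles
and Euler characteristic $1-g$.  It is orientable exactly when $C$ is
dividing.  In that case, $Q$ is homeomorphic to the closure $C_+$ of either
component of $C(\CC) \setminus C(\RR)$.  If $\gamma$ is the genus of $C_+$,
then $g = 2\gamma + s-1$ and $\rho(C) = \gamma + s - 1$.

\begin{proposition}
  \label{pro:torus}
  For every divisor $A$ on $C(\CC)$, there is an effective divisor $F$ of
  degree $\rho(C)$ such that $F - \overline{F}$ is linearly equivalent to
  $A - \overline{A}$.
\end{proposition}

\begin{proof}
  Adding a multiple of a real point to $A$ does not change $A - \overline{A}$.
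  We may thus assume that $\deg A = g$, and then $A$ is linearly equivalent to
  an effective divisor by Riemann--Roch.  This settles the case
  $\rho(C) = g$, so we assume that $C$ is dividing.

  Let $J$ be the complex Jacobian and set $T := (1-\sigma)J$.  Since $\sigma$
  acts antilinearly on the tangent space of $J$, the group $T$ is a compact
  real torus of dimension $g$.  It contains the class of $A - \overline{A}$.
  Define $\alpha \colon C(\CC) \to T$ by $\alpha(p) := [p - \overline{p}]$.
  This map vanishes on $C(\RR)$ and satisfies
  $\alpha(\overline{p}) = -\alpha(p)$.  We must show that every element of $T$
  is a sum of $\gamma + s - 1$ values of $\alpha$.

  All cohomology in this proof has real coefficients.  The map $\alpha$ is the
  Abel--Jacobi map based at a real point followed by the surjective
  homomorphism $1 - \sigma \colon J \to T$.  Hence,
  $\alpha^* \colon H^1(T) \to H^1\bigl(C(\CC)\bigr)$ is injective.  We claim
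  that $\alpha^* \colon H^1(T) \to H^1(C_+, \partial C_+)$ is an isomorphism.
  Let $\xi$ be an invariant $1$-form on $T$ whose class lies in the kernel.
  Then $\alpha^*\xi$ has a primitive on $C_+$ that vanishes on the boundary.
  Its odd extension under $\sigma$ is a primitive on $C(\CC)$, so $\xi = 0$.
  Both spaces have dimension $2\gamma + s - 1$, and the claim follows.

  Collapse each boundary circle of $C_+$ to a point.  This produces a closed
  oriented surface $Y$ of genus $\gamma$ with a set $Z$ of $s$ marked points,
  and $\alpha$ descends to a map $(Y,Z) \to (T,0)$.  Choose paths
  $\beta_1, \dotsc, \beta_{s-1}$ in $Y$ from one point of $Z$ to each of the
  others.  Each $\alpha \circ \beta_i$ is a loop $S^1 \to T$.  By the exact
  sequence of the pair $(Y,Z)$, restriction to $Y$ and evaluation on these
  paths give an isomorphism
  \[
    H^1(T) \cong H^1(C_+, \partial C_+) \cong H^1(Y,Z) \cong
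    H^1(Y) \oplus \RR^{s-1} \, .
  \]
  Let $\xi_1, \dotsc, \xi_{2\gamma}, \eta_1, \dotsc, \eta_{s-1}$ be the basis
  of $H^1(T)$ corresponding to a symplectic basis of $H^1(Y)$, in which
  $\xi_{2a-1}$ is paired with $\xi_{2a}$, and the standard basis of
  $\RR^{s-1}$.  Consider the map between closed oriented $g$-manifolds
  \[
    \Phi \colon Y^{\gamma} \times (S^1)^{s-1} \to T \, , \qquad
    (y_1, \dotsc, y_\gamma, t_1, \dotsc, t_{s-1}) \mapsto
    \sum_{i=1}^{\gamma} \alpha(y_i) +
    \sum_{i=1}^{s-1} \alpha\bigl(\beta_i(t_i)\bigr) \, .
  \]
  The class $\Phi^*\eta_i$ is the generator coming from the $i$-th circle, and
  $\Phi^*\xi_a$ is the sum of the copies of $\alpha^*\xi_a$ on the $\gamma$
  factors $Y$.  In the expansion of
  $\Phi^*(\xi_1 \dotsb \xi_{2\gamma} \, \eta_1 \dotsb \eta_{s-1})$, a term is
  nonzero exactly when each factor $Y$ receives one pair
  $\xi_{2a-1}\xi_{2a}$.  There are $\gamma!$ such terms, and each evaluates to
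  $1$ on the fundamental class.  Therefore, $\Phi$ has nonzero degree and is
  surjective.
\end{proof}

We use Witt's theorem~\cite{Witt} in the following form: a real rational
function on $C$ that is nonnegative on $C(\RR)$, wherever it is defined, is a
sum of two squares in $\RR(C)$.

\begin{corollary}
  \label{cor:witt}
  Let $M$ be a real line bundle on $C$, and let $f$ be a nonzero real section
  of $M^2$ that is nonnegative on $C(\RR)$.  There is a complex meromorphic
  section $\phi$ of $M$ such that $f = \phi \overline{\phi}$ and the divisor
  of poles of $\phi$ has degree at most $\rho(C)$.
\end{corollary}

\begin{proof}
  Dividing $f$ by the square of a real rational section of $M$ and applying
  Witt's theorem, we obtain a meromorphic section $\phi_0$ with
  $f = \phi_0 \overline{\phi_0}$.  The real zeros of $f$ have even order, so
  $\dv f = E + \overline{E}$ for an effective divisor $E$.  The divisor
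  $B := \dv \phi_0 - E$ satisfies $\overline{B} = -B$, so
  $B = A - \overline{A}$ where $A$ is its positive part.  Choose $F$ as in
  Proposition~\ref{pro:torus} and a meromorphic function $\psi$ with divisor
  $F - \overline{F} - B$.  The function $\psi \overline{\psi}$ has no zeros or
  poles, so it is constant.  Evaluating at a real point shows that this
  constant is positive, and we rescale $\psi$ to make it $1$.  Then
  $\phi := \psi \phi_0$ satisfies $\phi \overline{\phi} = f$ and
  $\dv \phi = E + F - \overline{F} \geq - \overline{F}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions and Sign Bundles}
\label{sec:sign}

\noindent
This section prepares the lower bounds.  We first show that the absence of
multipliers survives small deformations, and then we obtain obstructions from
two-torsion line bundles.

Let $L$ and $M$ be real line bundles on a real projective curve, which for now
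may be reducible.  Consider a real section $f$ of $M^2$ and spaces of real
sections $U \subseteq H^0(L)$ and $W \subseteq H^0(L \otimes M)$.  The triple
$(f,U,W)$ is \define{obstructed} if an identity
\begin{equation}
  \label{eq:identity}
  f \sum_\nu u_\nu^2 = \sum_\nu v_\nu^2 \qquad
  \text{with $u_\nu \in U$ and $v_\nu \in W$}
\end{equation}
forces every $u_\nu$ to be zero.  On a totally-real curve $X$, the triple
$(f, R_k, R_{j+k})$ is obstructed exactly when $f$ has no sum-of-squares
multiplier of degree $2k$.  The next lemma plays the role of the perturbation
argument in Theorem~5.8 of \cite{BSV}.

\begin{lemma}
  \label{lem:open}
  Let $C_t$ be the real fibres of a proper flat family of curves, algebraic or
  analytic, that carries real line bundles $L$ and $M$.  Suppose that $f_t$
  and bases of $U_t$ and $W_t$ depend continuously on $t$, and that $C_0$ is
  reduced with Zariski-dense real points.  If $(f_0, U_0, W_0)$ is obstructed,
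  then so is $(f_t, U_t, W_t)$ for all $t$ near $0$.
\end{lemma}

\begin{proof}
  Choose $N$ smooth real points of $C_0$ such that evaluation at them is
  injective on $U_0$, on $W_0$, and on $H^0(C_0, L^2 \otimes M^2)$.  Move these
  points continuously to real points of $C_t$, and trivialize $L$ and $M$
  along them.  For $t$ near $0$, evaluation embeds $U_t$ and $W_t$ in $\RR^N$
  as continuously varying subspaces.

  Suppose that \eqref{eq:identity} has a solution with some $u_\nu \neq 0$ for
  a sequence of parameters tending to $0$.  After diagonalizing Gram matrices,
  each side has at most $N$ terms.  Scale so that
  $\sum_\nu \|u_\nu\|^2 = 1$ for the Euclidean norm on $\RR^N$.  Adding the
  $N$ evaluations of \eqref{eq:identity} shows that $\sum_\nu \|v_\nu\|^2$ is
  bounded.  Along a subsequence, we obtain limits $u_\nu \in U_0$, not all
  zero, and $v_\nu \in W_0$.  They satisfy \eqref{eq:identity} at the $N$
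  points and hence on $C_0$, which is a contradiction.
\end{proof}

Now let $C$ and $Q$ be as in Section~\ref{sec:norms}.  A class in
$H^1(Q; \ZZ/2)$ defines a flat line bundle on $Q$ with transition functions
$\pm 1$.  Its pullback to $C(\CC)$ is a real holomorphic line bundle $\tau$ of
degree $0$, which we call a \define{sign bundle}.  It comes with a
trivialization $\tau^2 = \cO_C$ under which squares of real local sections are
nonnegative.  These bundles represent the positive two-torsion points studied
in \cite{BBS}.

\begin{proposition}
  \label{pro:theta}
  The sign bundles form a subgroup of order $2^g$ in the Jacobian of $C$.  For
  every line bundle $L$ with $\deg L < g$, there is a sign bundle $\tau$ such
  that $H^0(C, L \otimes \tau) = 0$.
\end{proposition}

\begin{proof}
  We may assume that $g \geq 1$.  Since $Q$ has nonempty boundary and Euler
  characteristic $1-g$, we have $H^2(Q; \ZZ/2) = 0$ and
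  $\dim H^1(Q; \ZZ/2) = g$.  A loop in $Q$ based at a boundary point lifts to
  a loop in $C(\CC)$, because the base point has only one preimage.  Hence,
  pullback embeds $H^1(Q;\ZZ/2)$ in $H^1\bigl(C(\CC); \ZZ/2\bigr)$, which is
  the group of two-torsion points in the Jacobian.  The image $G$ is isotropic
  for the cup product, so it is Lagrangian.

  The group $\mathrm{Sp}_{2g}(\ZZ)$ acts transitively on Lagrangian subspaces
  modulo $2$.  We can therefore choose a symplectic homology basis for which
  the Jacobian is $\CC^g/(\ZZ^g + \Omega \ZZ^g)$ and
  $G = \frac12\ZZ^g/\ZZ^g$.  Adding points to $L$, we may assume that
  $\deg L = g-1$.  Suppose that $L \otimes \tau$ has a nonzero section for all
  $\tau \in G$.  By Riemann's theorem, there is then a point $z \in \CC^g$
  with $\theta(z + \varepsilon/2, \Omega) = 0$ for all
  $\varepsilon \in \ZZ^g$.  For $\delta \in (\ZZ/2)^g$, set
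  \[
    \theta_\delta(z) := \sum_{m \in \ZZ^g,\ m \equiv \delta}
    \exp\bigl( \pi \mathrm{i} \, m^{\mathsf{T}} \Omega m
    + 2 \pi \mathrm{i} \, m^{\mathsf{T}} z \bigr) \, .
  \]
  Since $\theta(z + \varepsilon/2, \Omega) = \sum_\delta
  (-1)^{\delta \cdot \varepsilon} \theta_\delta(z)$, every $\theta_\delta(z)$
  vanishes.  On the other hand, multiplying the two series and indexing by the
  sum and difference of the lattice vectors gives the classical addition
  formula
  \[
    \theta(z+z', 2\Omega) \, \theta(z-z', 2\Omega)
    = \sum_\delta \theta_\delta(z) \, \theta_\delta(z') \, .
  \]
  Thus, a product of two nonzero entire functions of $z'$ vanishes
  identically, which is impossible.
\end{proof}

To convert sign bundles into forms, we use a theorem of Scheiderer: on a
smooth projective curve over $\RR$ with real points, every real divisor of
sufficiently large degree is linearly equivalent to an effective divisor
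supported on real points.  See page~1050 in \cite{Scheiderer} and the
introduction to \cite{BKP}.

\begin{lemma}
  \label{lem:transfer}
  Let $X \subset \PP^n$ be a smooth totally-real curve with a sign bundle
  $\tau$.  For all sufficiently large $j$, there is an $f \in \Pos_{X,2j}$
  such that, for all $k$, every multiplier of degree $2k$ for $f$ is a sum of
  squares of real sections of $\cO_X(k) \otimes \tau$.
\end{lemma}

\begin{proof}
  For large $j$, we have $R_{2j} = H^0\bigl(X, \cO_X(2j)\bigr)$, and
  $\cO_X(j) \otimes \tau$ has a nonzero real section $\ell$ all of whose zeros
  are real.  Set $f := \ell^2 \in \Pos_{X,2j}$, and suppose that
  $fw = \sum_\nu v_\nu^2$.  At a real point, the order of a sum of squares is
  twice the least order of the sections being squared.  Hence, each
  $v_\nu/\ell$ is a regular section of $\cO_X(k) \otimes \tau$, and
  $w = \sum_\nu (v_\nu/\ell)^2$.
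\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper Bounds for Two-Square Multipliers}
\label{sec:upper}

\noindent
We now prove one general criterion and deduce from it the first halves of
Theorems~\ref{thm:main} and~\ref{thm:topology}.  Let $X \subset \PP^n$ be a
totally-real curve of degree $d$.  Its normalization $C$ is a smooth
totally-real curve, say of genus $g$.  If $H$ is the pullback of $\cO_X(1)$,
then $R_i$ is a subspace of $H^0(C, H^i)$ for all $i \geq 0$.

\begin{theorem}
  \label{thm:upper}
  If $\HF_X(k) + \HF_X(j+k) > h^0(C, H^{j+k}) + \rho(C)$, then every
  $f \in \Pos_{X,2j}$ has a two-square multiplier of degree $2k$.
\end{theorem}

\begin{proof}
  We may assume that $f \neq 0$.  By Corollary~\ref{cor:witt}, we have
  $f = \phi \overline{\phi}$, where $\phi$ is a meromorphic section of $H^j$
  whose divisor of poles $F$ has degree at most $\rho(C)$.  The complex vector
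  space of sections of $H^{j+k}(F)$ has dimension at most
  $h^0(C, H^{j+k}) + \rho(C)$.  It contains the subspaces
  $\phi \cdot (R_k \otimes \CC)$ and $R_{j+k} \otimes \CC$, of dimensions
  $\HF_X(k)$ and $\HF_X(j+k)$.  By hypothesis, they intersect nontrivially, so
  \[
    \phi \cdot (u_1 + \mathrm{i} u_2) = v_1 + \mathrm{i} v_2
  \]
  for some $u_1, u_2 \in R_k$, not both zero, and $v_1, v_2 \in R_{j+k}$.
  Multiplying this equation by its conjugate gives
  $f \cdot (u_1^2 + u_2^2) = v_1^2 + v_2^2$ on $C$, and hence in $R$.  Since
  $X$ is totally real, we have $u_1^2 + u_2^2 \neq 0$.
\end{proof}

\begin{corollary}
  \label{cor:hilbert}
  If \eqref{eq:new} holds, then every $f \in \Pos_{X,2j}$ has a two-square
  multiplier of degree $2k$.
\end{corollary}

\begin{proof}
  Set $m := j+k$.  The Hilbert function of a curve is strictly increasing on
  nonnegative integers, so \eqref{eq:new} gives
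  $h^0(C, H^m) \geq \HF_X(m) > dm/2 + 1$.  By Clifford's theorem, $H^m$ is
  nonspecial.  Thus,
  $h^0(C,H^m) + \rho(C) = dm + 1 - g + \rho(C) \leq dm+1$, and
  Theorem~\ref{thm:upper} applies.
\end{proof}

\begin{corollary}
  \label{cor:castelnuovo}
  Assume that $X$ is nondegenerate.  If $k \geq k_0$, or if $k$ satisfies
  \eqref{eq:old}, then \eqref{eq:new} holds for all $j$.
\end{corollary}

\begin{proof}
  Set $\delta(m) := dm + 1 - \HF_X(m)$, so that \eqref{eq:new} reads
  $\delta(k) + \delta(j+k) \leq dk$.  Under \eqref{eq:old}, both terms on the
  left equal $\genus$, and the inequality follows.

  A general hyperplane section of $X$ consists of $d$ points in linearly
  general position in $\PP^{n-1}$.  This yields Castelnuovo's inequalities
  \[
    \HF_X(i) - \HF_X(i-1) \geq \min\{ d,\, i(n-1)+1 \}
    \qquad \text{for all $i \geq 1$;}
  \]
  see Sections~III.1--III.2 in \cite{ACGH}.  The minimum is less than $d$
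  exactly when $i \leq k_0$.  Since $\delta(0) = 0$ and
  $(k_0+1)(n-1) \geq d-1$, we obtain, for all $m \geq 0$,
  \[
    \delta(m) \leq \sum_{i=1}^{k_0} \bigl( d-1-i(n-1) \bigr)
    = \frac{k_0}{2} \bigl( 2d-2 - (k_0+1)(n-1) \bigr)
    \leq \frac{k_0(d-1)}{2} \, .
  \]
  Therefore, $\delta(k) + \delta(j+k) \leq dk$ when $k \geq k_0$.
\end{proof}

\begin{corollary}
  \label{cor:smooth}
  Assume that $X$ is smooth and $H^1\bigl(\PP^n, \cI_X(j+k)\bigr) = 0$.  If
  $\HF_X(k) > \rho(X)$, then every $f \in \Pos_{X,2j}$ has a two-square
  multiplier of degree $2k$.  On a projectively normal curve, this applies for
  all $j$ once $dk \geq g + \rho(X)$.
\end{corollary}

\begin{proof}
  The hypotheses give $\HF_X(j+k) = h^0(C, H^{j+k})$, so
  Theorem~\ref{thm:upper} applies.  On a projectively normal curve,
  Riemann--Roch gives $\HF_X(k) \geq dk+1-g$.
\end{proof}

\begin{example}[Hyperbolic plane curves]
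  \label{exa:hyperbolic}
  A smooth hyperbolic plane curve of degree $d \geq 3$ is dividing and has
  $\lceil d/2 \rceil$ real components, so
  $\rho(X) = \lfloor (d-1)^2/4 \rfloor$.  For $k < d$, we have
  $\HF_X(k) = \binom{k+2}{2} > (k+1)^2/2$.  By Corollary~\ref{cor:smooth},
  every nonnegative form has a two-square multiplier of degree $2k$ for
  $k = \lceil (d-1)/\sqrt{2} \rceil - 1$.  Condition~\eqref{eq:old} requires
  $k \geq d-2$.  \hfill $\diamond$
\end{example}

\begin{example}[Dividing complete intersections]
  \label{exa:ci}
  Let $X$ be a smooth totally-real complete intersection with canonical bundle
  $\cO_X(a)$, where $a \geq 1$.  Then $2g/d = a + 2/d$, so \eqref{eq:old}
  requires $k \geq a+1$.  If $X$ is dividing and $s < g+1$, then
  $\HF_X(a) = g > \rho(X)$, so $k = a$ already suffices for all nonnegative
  forms.  The same argument applies to canonical curves.  \hfill $\diamond$
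\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds for Sum-of-Squares Multipliers}
\label{sec:lower}

\noindent
This section completes the proofs of the three main theorems.  We begin with
the bound for arbitrary smooth curves.  We then construct extremal curves,
first for each pair $(d,n)$ and then for each topological type.

\begin{proof}[Proof of Theorem~\ref{thm:every}]
  If $dk < g$, then Proposition~\ref{pro:theta} gives a sign bundle $\tau$
  such that $\cO_X(k) \otimes \tau$ has no nonzero section.  The forms in
  Lemma~\ref{lem:transfer} then have no multiplier of degree $2k$.

  Conversely, assume that $dk \geq g$ and $X$ is projectively normal.  For a
  nonzero $f \in \Pos_{X,2j}$, write $\dv f = E + \overline{E}$ with $E$
  effective.  The line bundle $\cO_X(j+k)(-E)$ has degree $dk \geq g$, so
  there is a nonzero $v \in R_{j+k} \otimes \CC$ vanishing on $E$.  The
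  quotient $w := v\overline{v}/f$ is a regular nonnegative section of
  $\cO_X(2k)$.  It lies in $R_{2k}$, and $fw$ is a sum of two squares.
\end{proof}

Together with Corollary~\ref{cor:smooth}, this proves \eqref{eq:sandwich}.
The curves attaining $k_0$ are smoothings of explicit nodal curves on rational
normal scrolls.

\begin{proposition}
  \label{pro:scroll}
  If $d > n \geq 2$ and $2j \geq k_0$, then there are a smooth nondegenerate
  totally-real curve $X \subset \PP^n$ of degree $d$ and a strictly positive
  $f \in \Pos_{X,2j}$ with no sum-of-squares multiplier of degree $2(k_0-1)$.
\end{proposition}

\begin{proof}
  We first choose a linear system on a surface.  Note that $k_0 \geq 1$, and
  set
  \[
    b := k_0+1 \, , \quad c := b(n-1) - d \, , \quad
    a_1 := \lceil \tfrac{n-1}{2} \rceil \, , \quad
    a_2 := \lfloor \tfrac{n-1}{2} \rfloor \, , \quad e_i := b a_i - c \, .
  \]
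  The definition of $k_0$ gives $-1 \leq c \leq n-3$, so
  $e_1 \geq e_2 \geq 1$.  Let
  $S := \PP\bigl(\cO_{\PP^1}(a_1) \oplus \cO_{\PP^1}(a_2)\bigr)$, with
  tautological class $H$ and fibre class $F$.  We have $H^2 = n-1$,
  $H \cdot F = 1$, and $K_S = -2H + (n-3)F$.  In toric coordinates, $|H|$ maps
  $S$ to $\PP^n$ by the monomials
  $1, x, \dotsc, x^{a_1}, y, xy, \dotsc, x^{a_2}y$, and forms of degree $m$
  surject onto $H^0(S, mH)$.  This map is an embedding if $n \geq 3$.  If
  $n = 2$, it contracts the $(-1)$-curve of class $H-F$.

  The class $D := bH - cF$ is very ample because $e_2 \geq 1$.  Every integral
  curve in $|D|$ is embedded in $\PP^n$; for $n = 2$, this holds because
  $D \cdot (H-F) = 1$.  All these curves have the same Hilbert function,
  namely $h^0(S, mH) - h^0(S, mH-D)$.  They are nondegenerate of degree
  $D \cdot H = d$.  By adjunction, their arithmetic genus is
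  $N := \frac12 k_0(d-c-2)$.  Since $0 < k_0(c+2) \leq k_0(n-1) < d$, we have
  \begin{equation}
    \label{eq:count}
    (k_0-1)d < 2N \leq k_0 d \leq 2jd \, .
  \end{equation}
  Moreover, $2jH - D = (2j-b)H + cF$ with $2j - b \geq -1$ and $c \geq -1$, so
  $H^1(S, 2jH-D) = 0$.  Hence, every section of $\cO(2j)$ on one of these
  curves comes from a form.

  We next construct a nodal member.  Define $\xi \colon \PP^1 \to S$ by
  \[
    x = z^b \, , \qquad y = (z-1)^{e_1}/(z+1)^{e_2} \, .
  \]
  The extension $\CC(z)/\CC(x)$ is Galois, with automorphisms
  $z \mapsto \zeta z$ where $\zeta^b = 1$.  Only the identity fixes $y$,
  because $z = 1$ is the only finite zero of $y$.  Thus, $\xi$ is birational
  onto its image $X_0$.  We have $X_0 \cdot F = b$, and clearing denominators
  in the monomials above gives $X_0 \cdot H = ba_1 + e_2 = ba_2 + e_1 = d$.
  Hence, $X_0 \in |D|$.

  For $1 \leq i \leq k_0$, the function $x$ is real on the ray
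  $\arg z = \pi i/b$.  As $|z|$ runs from $0$ to $\infty$ along this ray, a
  continuous argument of $y$ runs from $\pi e_1$ to $\pi i (a_1-a_2)$.  It
  follows that $y$ is real at no fewer than $e_1 - i(a_1-a_2) - 1$ points of
  the open ray.  The sum of these numbers is
  $\frac12 k_0(e_1+e_2-2) = N$.  We obtain distinct points
  $z_1, \dotsc, z_N$ in the upper half-plane such that
  $\xi(z_i) = \xi(\overline{z_i})$ is a real point.  The functions taking
  equal values at $z_i$ and $\overline{z_i}$ for all $i$ form a subsheaf of
  colength $N$ in $\xi_*\cO_{\PP^1}$.  This subsheaf contains $\cO_{X_0}$,
  which also has colength $N$, so the two are equal.  In other words, $X_0$ is
  obtained from $\PP^1$ by gluing these $N$ pairs into solitary real nodes.

  By \eqref{eq:count}, the polynomial
  $f_0 := \prod_{i=1}^N (z-z_i)(z-\overline{z_i})$ is a section of
  $\xi^*\cO(2j) = \cO_{\PP^1}(2jd)$.  It vanishes at all the glued points, so
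  it descends to $X_0$ and defines an element of $\Pos_{X_0,2j}$.  Suppose
  that $f_0 \sum u_\nu^2 = \sum v_\nu^2$ on $X_0$ for real forms $u_\nu$ of
  degree $k_0-1$ and $v_\nu$ of degree $j+k_0-1$.  The left side vanishes at
  the real point $\xi(z_i)$, so every $v_\nu$ vanishes there.  The pullback of
  the right side therefore has order at least $2$ at $z_i$, whereas $f_0$ has
  a simple zero.  Hence, $\sum u_\nu^2$ vanishes at $\xi(z_i)$, and so does
  every $u_\nu$.  The section $\xi^* u_\nu$ of $\cO_{\PP^1}((k_0-1)d)$ now has
  $2N$ zeros, so it is zero by \eqref{eq:count}.  Thus, the triple
  $(f_0, R_{k_0-1}, R_{j+k_0-1})$ on $X_0$ is obstructed.

  It remains to deform.  By Lemma~\ref{lem:open}, the triple stays obstructed
  when $f_0$ is replaced by
  $f := f_0 + \varepsilon (x_0^2 + \dotsb + x_n^2)^j$ for a small
  $\varepsilon > 0$, where $x_0, \dotsc, x_n$ are the coordinates on $\PP^n$.
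  Represent $f$ by a polynomial.  It is strictly positive on $X_0(\RR)$ and,
  by compactness, on the real points of all nearby real members of $|D|$.
  Since the Hilbert function is constant, monomial bases for the two relevant
  graded pieces on $X_0$ remain bases on nearby members.  Lemma~\ref{lem:open}
  shows that the triple is obstructed on these members as well.  They have
  real points, because $X_0$ has smooth real points.  By Bertini's theorem,
  there are smooth integral curves among them.
\end{proof}

When $n$ is odd, a quadratic form on a smooth rational curve already requires
the full degree.

\begin{example}[Smooth rational curves]
  \label{exa:rational}
  Let $n = 2a+1$ with $a \geq 1$, and let $d > n$.  Embed
  $\PP^1 \times \PP^1$ in $\PP^n$ by the monomials $x^i$ and $x^i y$ for
  $0 \leq i \leq a$.  Choose $q_1, q_2 \in \RR[x]$ such that $q_1q_2$ has only
  simple real roots and
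  \[
    \deg q_1 = a + d - 2\lfloor d/2 \rfloor \, , \qquad
    \deg q_2 = \lfloor d/2 \rfloor - a \, .
  \]
  Since $d \geq 2ak_0 + 2$, we have $\deg q_2 > (k_0-1)a$ and
  $\deg (q_1q_2) > k_0 a$.  The closure $X$ of the graph $y = q_1q_2^2$ is a
  smooth nondegenerate rational curve of degree $a + (d-a) = d$.  As
  $\deg q_1 \leq 2a$, the polynomial $f := q_1 y$ represents a quadratic form.
  It equals $(q_1q_2)^2$ on $X$, so $f \in \Pos_{X,2}$.

  A sum-of-squares multiplier of degree $2(k_0-1)$ would give an identity
  $f \sum u_\nu^2 = \sum v_\nu^2$ on $X$, where $u_\nu, v_\nu \in \RR[x,y]$
  have degrees in $x$ at most $(k_0-1)a$ and $k_0a$ respectively, and some
  $u_\nu$ is nonzero on $X$.  Among all such identities, choose one minimizing
  the largest degree in $y$ of the $u_\nu$.  Each polynomial $v_\nu(x,0)$
  vanishes at all the roots of $q_1q_2$, so it is zero and
  $v_\nu = y v_\nu'$.  It follows that
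  $\sum u_\nu^2 = q_2^2 \sum (v_\nu')^2$ on $X$.  Each $u_\nu(x,0)$ then
  vanishes at all the roots of $q_2$, so it is zero and $u_\nu = y u_\nu'$.
  The identity $f \sum (u_\nu')^2 = \sum (v_\nu')^2$ contradicts minimality.
  Hence, $f$ has no sum-of-squares multiplier of degree $2(k_0-1)$.

  For $n = 3$, this curve has $\genus = 0$ and $\rr(X) = d-2$.  Thus,
  \eqref{eq:old} requires $k \geq d-2$, while the exact answer is
  $k_0 = \lfloor d/2 \rfloor - 1$.  \hfill $\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first half consists of Corollaries~\ref{cor:hilbert}
  and~\ref{cor:castelnuovo}.  The converse follows from
  Proposition~\ref{pro:scroll} and Example~\ref{exa:rational}.
\end{proof}

To realize a prescribed topological type, we smooth a rational curve with
$\rho$ tails.

\begin{proposition}
  \label{pro:comb}
  Fix a topological type with invariants $g$, $s$, and $\rho$, and integers
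  $n$ and $e$ with $3 \leq n \leq \rho-1 \leq e$.  Let $k \geq 1$ be the
  largest integer with $\binom{n+k}{n} \leq \rho$.  There is a smooth
  nondegenerate curve $X \subset \PP^n$ of this type and of degree $g+e$, with
  $H^1\bigl(X,\cO_X(1)\bigr) = 0$, such that, for all sufficiently large $j$,
  some $f \in \Pos_{X,2j}$ has no sum-of-squares multiplier of degree $2k$.
  If $e \geq \rho$, we may also arrange that $\HF_X(k+1) > \rho$.
\end{proposition}

\begin{proof}
  We begin with the tails $E_1, \dotsc, E_\rho$.  Let $s-1$ of them be real
  curves of genus $1$ with two real components; their quotients by $\sigma$
  are annuli.  For a nondividing type, let the other $g-s+1 \geq 1$ tails have
  genus $1$ and one real component; their quotients are M\"obius bands.  For a
  dividing type, let the other $\frac12(g-s+1)$ tails be copies of the smooth
  projective model of $y^2 = x^6+1$; their quotients are one-holed tori.  In
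  both cases, the genera $g_i$ of the tails add up to $g$.

  On $E_i$, choose a real point $p_i$ and a nontrivial sign bundle $\tau_i$,
  which exists by Proposition~\ref{pro:theta}.  Let $D_i$ be a sum of $g_i$
  general real points.  A general line bundle of degree $g_i-1$ has no
  cohomology, and the real points of $E_i^{g_i}$ are Zariski dense.  Hence,
  \begin{equation}
    \label{eq:tails}
    H^q\bigl(E_i, \cO(D_i-p_i)\bigr) = H^q\bigl(E_i, \tau_i(D_i-p_i)\bigr) = 0
    \qquad \text{for $q = 0,1$.}
  \end{equation}

  Choose distinct real numbers $z_1, \dotsc, z_\rho$, and form the nodal curve
  $C_0$ by gluing $p_i \in E_i$ to $z_i \in \PP^1$.  In real local
  coordinates, replace a small neighbourhood $xy = 0$ of each node by
  $xy = t$.  This plumbing gives a proper flat analytic family $C_t$ with a
  real structure.  For small real $t \neq 0$, the curve $C_t$ is smooth, and
  its quotient by $\sigma$ is the boundary connected sum of a disc and the
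  quotients of the tails.  Thus, $C_t$ has the prescribed topological type.
  The family is a product away from the nodes, so the divisor
  $e \cdot \infty + \sum_i D_i$ defines real line bundles $H_t$ of degree
  $g+e$.  Trivializing the flat bundles $\tau_i$ near $p_i$ and extending them
  trivially over the rest of the family, we obtain a line bundle whose fibres
  $\tau^{(t)}$ are sign bundles for real $t \neq 0$.

  For a line bundle $L$ on $C_0$, there is an exact sequence
  \[
    0 \longrightarrow \bigoplus_i L|_{E_i}(-p_i) \longrightarrow L
    \longrightarrow L|_{\PP^1} \longrightarrow 0 \, .
  \]
  Combined with \eqref{eq:tails} and $kD_i \geq D_i$, it gives
  $H^1(C_0, H_0) = H^1(C_0, H_0^k \otimes \tau^{(0)}) = 0$.  It also
  identifies $H^0(C_0,H_0)$ with the polynomials $u(z)$ of degree at most $e$.
  The section corresponding to $u$ restricts on $E_i$ to $u(z_i) \, \ell_i$,
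  where $\ell_i$ is the canonical section of $\cO(D_i)$.

  Let $V_0 \subseteq H^0(C_0,H_0)$ be spanned by $n+1$ general real
  polynomials.  Since $e \geq \rho-1$, Lagrange interpolation shows that their
  values at $z_1, \dotsc, z_\rho$ are $\rho$ general vectors in $\RR^{n+1}$.
  No nonzero form of degree $k$ vanishes at all these vectors.  Hence,
  $\Sym^k V_0$ embeds in $H^0(C_0, H_0^k)$, and evaluation at the $z_i$ is
  injective on its image $U_0$.  If $e \geq \rho$, then interpolating at one
  more point shows that the image of $\Sym^{k+1} V_0$ has dimension greater
  than $\rho$.

  Let $W_0$ be the space of real sections of $H_0^k \otimes \tau^{(0)}$, and
  regard $1$ as a section of the square of $\tau^{(0)}$.  We claim that
  $(1, U_0, W_0)$ is obstructed.  Restricted to $E_i$, an identity
  $\sum u_\nu^2 = \sum v_\nu^2$ becomes
  \[
    \Bigl( \sum_\nu u_\nu(z_i)^2 \Bigr) \ell_i^{2k}
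    = \sum_\nu (v_\nu|_{E_i})^2 \, .
  \]
  The points of $D_i$ are real, so each $v_\nu|_{E_i}$ is divisible by
  $\ell_i^k$.  The quotient is a section of $\tau_i$, which is nontrivial of
  degree $0$, so the quotient is zero.  Thus, $u_\nu(z_i) = 0$ for all $\nu$
  and $i$.  This forces $u_\nu = 0$ and proves the claim.

  By the vanishing of $H^1$ and Grauert's base change theorem, the spaces
  $H^0(C_t,H_t)$ and $H^0(C_t, H_t^k \otimes \tau^{(t)})$ form vector bundles
  near $t = 0$, and the groups $H^1$ continue to vanish.  Real sections on
  $C_0$ extend to real sections, by averaging with the conjugate.  In
  particular, $V_0$ extends to subspaces $V_t$.  By Lemma~\ref{lem:open}, a
  small real $t \neq 0$ gives a smooth curve $C$, a sign bundle $\tau$, a line
  bundle $H$, and a subspace $V \subseteq H^0(C,H)$ of dimension $n+1$ such
  that
  \begin{enumerate}
  \item $H^1(C,H) = H^1(C, H^k \otimes \tau) = 0$;
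  \item $\Sym^k V$ embeds in $H^0(C,H^k)$ and, if $e \geq \rho$, the image of
    $\Sym^{k+1} V$ has dimension greater than $\rho$; and
  \item the triple $\bigl(1, \Sym^k V, H^0(C, H^k \otimes \tau)\bigr)$ is
    obstructed.
  \end{enumerate}

  Finally, fix $C$ and $\tau$, and vary $(H,V)$.  The pairs with $H$
  nonspecial form a Grassmann bundle over an open subset of $\Pic^{g+e}(C)$.
  This is a smooth geometrically irreducible real variety.  Properties
  (1)--(3) hold at all real points near our pair, by semicontinuity and
  Lemma~\ref{lem:open}, and these points are Zariski dense.  Since $e \geq 3$
  and $n \geq 3$, a general pair defines an embedding of $C$ in $\PP^n$; see
  Propositions~IV.6.1 and IV.3.5 in \cite{Hartshorne}.  We may therefore
  assume that $(H,V)$ embeds $C$ as a nondegenerate curve $X$.  By (3), no
  nonzero element of $\Sigma_{X,2k}$ is a sum of squares of real sections of
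  $\cO_X(k) \otimes \tau$.  Lemma~\ref{lem:transfer} now supplies the required
  forms $f$, and (2) gives the assertion about $\HF_X(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
  The first half is Corollary~\ref{cor:smooth}.  For the converse, suppose
  first that $n \leq \rho-1$, and apply Proposition~\ref{pro:comb} with
  $e = \rho$.  On the resulting curve, $\HF_X(i) \leq \rho$ implies that
  $i \leq k$, and the forms $f$ have no sum-of-squares multiplier of degree at
  most $2k$.

  If $n \geq \rho$, take any smooth nondegenerate curve of the given type in
  $\PP^n$, obtained from a real embedding of large degree by a general
  projection.  Since $\HF_X(1) = n+1 > \rho$, the inequality
  $\HF_X(k) \leq \rho$ forces $k = 0$ and $g \geq 1$.  This case is covered by
  Theorem~\ref{thm:every}.
\end{proof}

\begin{example}[Linearly normal curves on the boundary]
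  \label{exa:normal}
  Fix a topological type with $\rho \geq 4$, and take $n = e = \rho-1$ in
  Proposition~\ref{pro:comb}, so that $k = 1$.  We obtain a linearly normal
  curve of degree $d = g+\rho-1$ with $\HF_X(1) = \rho$, on which some
  nonnegative forms of every large even degree have no quadratic
  sum-of-squares multiplier.  In contrast, let $X$ be any smooth linearly
  normal curve of the same type with $d \geq g+\rho$.  Then $\HF_X(1) > \rho$,
  so Corollary~\ref{cor:smooth} gives a quadratic two-square multiplier for
  every nonnegative form of large degree.  \hfill $\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
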